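\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lea}{\textsc{lea}}
\newcommand{\slec}{\textsc{sle}-complete}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\str}{\mathrm{str}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\sgn}{sgn}

\title{Hardness Results for Laplacians of Simplicial Complexes\\ in Three-Dimensional Space}
\author{Claude}
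\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Kyng, Probst Gutenberg and Zhang showed that general sparse linear equations reduce in nearly-linear time to linear equations in the boundary operator, or the combinatorial Laplacian, of a 2-complex. Their complexes do not embed in $\R^3$, and they asked how far such an embedding can help a solver.

We prove that the same hardness holds inside $\R^3$. Our hard instances are unweighted, bounded-degree, piecewise-linear triangulations of domains in $\R^3$, given together with a triangulation of a surrounding ball of nearly-linear size. If two different edge weights are allowed, the tetrahedra can be taken straight, with integer vertices, and the ball can be taken convex. We obtain the same hardness for the positive definite operator ``curl-curl plus a diagonal'' on a triangulated box without holes. For any constant $\tau\ge1$, a high-accuracy solver with runtime $\Ot(\nnz^\tau)$ for one of these classes gives such a solver for all linear equations with polynomially bounded integer coefficients and condition number.
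\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Combinatorial Laplacians in Three Dimensions}

A simplicial complex has boundary operators $\partial_i$ and combinatorial Laplacians $\Lap_i=\partial_i^\top\partial_i+\partial_{i+1}\partial_{i+1}^\top$. The matrix $\Lap_0$ is a graph Laplacian, so equations in it can be solved in nearly-linear time \cite{ST14}. Equations in $\partial_2$ and $\Lap_1$ compute the Hodge decomposition of an edge flow. For a complex in the plane they are still graph problems, because $\partial_2$ is an incidence matrix of the dual graph.

The next case is that of complexes in $\R^3$, and several fast solvers are known there. Cohen, Fasy, Miller, Nayyeri, Peng and Walkington \cite{CFM14} solve equations in $\Lap_1$ in nearly-linear time for a complex $X$ in $\R^3$ with a known collapsing sequence. Black, Maxwell, Nayyeri and Winkelman \cite{BMNW22} extend this to subcomplexes of $X$ whose first Betti number $\beta_1$ is zero. Black and Nayyeri \cite{BN22} allow any subcomplex at the cost of a factor $\beta_1^3$. Ding and Zhang \cite{DZ23} obtain runtime $\Ot(N^{8/5})$ for complexes of $N$ well-shaped simplices that have a suitable division into regions, whatever their Betti numbers. Each of these algorithms assumes something beyond the embedding.

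\subsection{Known Hardness Results}

Informally, a class of matrices is \emph{sparse-linear-equation complete} if every system with $s$ nonzero coefficients can be solved to high accuracy using $\Ot(s)$ work and one high-accuracy solve in a matrix from the class with $\Ot(s)$ nonzeros. Kyng and Zhang \cite{KZ17} found the first such classes. Ding, Kyng, Probst Gutenberg and Zhang \cite{DKPZ22} proved that boundary operators and combinatorial Laplacians of 2-complexes are complete, using edge weights when the input system is infeasible.

Their complexes can be placed in $\R^4$ (see \cite{DZ23}), but in general not in $\R^3$. They left open how much embeddability in $\R^3$ can speed up a solver \cite[Section 1.3.4]{DKPZ22}. There was reason to expect a gap between the two dimensions. Betti numbers can be computed in nearly-linear time in $\R^3$, while in $\R^4$ they are as hard as sparse matrix rank \cite{EP14}.

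\subsection{Our Contributions}

We show that there is no such gap for linear equations.

\begin{theorem}[First main theorem, informal]\label{thm:inf1}
Linear equations in $\partial_2$, in $\Lap_1$, and in $\Lap_2$ are each sparse-linear-equation complete for unweighted, bounded-degree triangulations of domains in $\R^3$. This holds even when the solver is given a triangulated ball of nearly-linear size that contains the complex.
\end{theorem}

The matrices $\partial_2$ and $\Lap_1$ depend only on the 2-skeleton. Theorem~\ref{thm:inf1} therefore strengthens both main theorems of \cite{DKPZ22} to 2-complexes in $\R^3$. The dimension cannot be lowered to two unless all sparse linear equations have nearly-linear time solvers.

The embedding in Theorem~\ref{thm:inf1} is piecewise linear, so a simplex may be bent. With edge weights of the kind used in \cite{DKPZ22}, no bending is needed.

\begin{theorem}[Second main theorem, informal]\label{thm:inf2}
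With two different edge weights, the same three problems are sparse-linear-equation complete for subcomplexes of a box that is triangulated by straight tetrahedra with integer vertices and bounded degree.
\end{theorem}

Such a triangulation of a box is collapsible \cite{Chi67}. Thus, once edges carry weights, a nearly-linear solver in the setting of \cite{BN22} with no dependence on $\beta_1$ would solve all sparse linear equations in nearly-linear time. Our last result removes the holes.

\begin{theorem}[Informal]\label{thm:inf3}
Linear equations in $\partial_2S\partial_2^\top+W^{-1}$, where $S$ and $W$ are positive diagonal matrices, are sparse-linear-equation complete for straight, bounded-degree triangulations of a box.
\end{theorem}

This matrix is a discrete curl-curl operator with a mass term. Its analogue with $\partial_1$ in place of $\partial_2$ is diagonally dominant, and hence easy.

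\subsection{Related Works}

\paragraph{Reductions Into Three Dimensions.}
The closest earlier construction is due to Chambers, Parsa and Schreiber \cite{CPS22}. They represent a sparse $n\times n$ system over $\Z_2$ by the linking numbers of a link, and solve it by finding a bottleneck-optimal cycle in a homology class of a 3-manifold in $\R^3$. The use of linking numbers and an optimal cycle to encode a linear system is theirs. Their manifold has size $O(n^2)$, and they ask for a reduction of linear size. Augenstein \cite{Aug26} reduces a system with $s$ nonzeros to time-harmonic Maxwell equations on a regular grid of size $\Ot(s^{3/2})$. That operator is indefinite and has bounded material coefficients, so it differs from the one in Theorem~\ref{thm:inf3}. Both reductions lose a polynomial factor in size, so neither gives completeness.

\paragraph{Solving Linear Equations.}
Kelner \cite{Kel26} solves $n\times n$ systems with $s$ nonzeros in $\Ot(sn)$ bit operations. To our knowledge, no algorithm with runtime $\Ot(s^\tau)$ and $\tau<2$ is known for general polynomially conditioned systems. Such a runtime for any of our classes would provide one. In another direction, Leditto \cite{Led26} adapts the complexes of \cite{DKPZ22} to prove hardness of quantum linear system problems.

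\paragraph{Sources of Our Tools.}
We route curves through a Bene\v{s} network \cite{Ben65}, using the familiar fact that dyadic rectangles of equal area overlap in a butterfly pattern. Triangulated 3-spheres without small separators go back to Thurston; see \cite{LZ17,ALSY25}. We remove weights with the nested solid tori that define the dyadic solenoid. Exponentially small spectral gaps on 3-manifolds appear in \cite{Rud23}. Binary expansion of coefficients is used in \cite{KZ17}, and the passage from $\partial_2$ to $\Lap_1$ is from \cite{DKPZ22}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:main} states the results formally. Section~\ref{sec:link} realizes a sparse matrix as a link in a small triangulated box. Section~\ref{sec:weighted} proves Theorem~\ref{thm:inf2}, and Section~\ref{sec:unweighted} removes the weights to prove Theorem~\ref{thm:inf1}. Appendix~\ref{app:normal} contains the algebraic preprocessing, and Appendix~\ref{app:curl} proves Theorem~\ref{thm:inf3}.

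\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial Homology and Links}

Chains have real coefficients. We write $|K|$ for the underlying space of a complex $K$, and $\size(K)$ for its number of simplices. \emph{Bounded degree} means that the number of simplices at each vertex is at most an absolute constant. We identify an oriented edge cycle with its 1-chain.

\paragraph{Meshes.}
A \emph{mesh} is a pair $K\subseteq X$. Here $X$ is a bounded-degree piecewise-linear (PL) triangulation of a box in $\R^3$, and $K$ is a subcomplex that is a 3-manifold with boundary. Both are given as abstract simplicial complexes. The triangulation $X$, and the mesh, are \emph{straight} if every simplex of $X$ is the convex hull of its vertices. In that case the coordinates are given too.

\paragraph{Weighted Operators.}
For a diagonal matrix $W\succeq I$ of weights on the edges of $K$, put
\[
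D_1=\partial_1W^{-1/2},\qquad D_2=W^{1/2}\partial_2,\qquad D_3=\partial_3,\qquad
\Lap_i=D_i^\top D_i+D_{i+1}D_{i+1}^\top\quad(i=1,2).
\]
The choice $W=I$ gives the unweighted operators. Since $D_iD_{i+1}=0$, the two summands of $\Lap_i$ have orthogonal images. The nonzero eigenvalues of $\Lap_i$ are therefore the squares of the nonzero singular values of $D_i$ and $D_{i+1}$.

\paragraph{Links.}
We use three standard facts of PL topology.

\begin{fact}[Regular neighborhoods {\cite[Chapter 3]{RS72}}]\label{fact:nbhd}
Let $Y$ be a straight triangulation of a box, and let $X$ be its second barycentric subdivision. If $\gamma$ is a simple edge cycle of $Y$ in the interior of the box, then the tetrahedra of $X$ that meet $\gamma$ form a PL solid torus with core $\gamma$ in the interior of the box. We call it the \emph{tube} of $\gamma$. Disjoint cycles have disjoint tubes. For disjoint such cycles $\Gamma_1,\dots,\Gamma_q$, the tetrahedra that meet none of them form a 3-manifold with boundary, their \emph{exterior}. It is a deformation retract of $|X|\setminus\bigcup_i\Gamma_i$.
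\end{fact}

\begin{fact}[Linking numbers and Alexander duality; see \cite{Rol76}]\label{fact:link}
Let $K$ be the exterior of the oriented cycles $\Gamma_1,\dots,\Gamma_q$. The linear map
\[
\Lambda(z)=\bigl(\lk(z,\Gamma_1),\dots,\lk(z,\Gamma_q)\bigr)
\]
on 1-cycles induces an isomorphism $H_1(|K|;\R)\to\R^q$. The linking number $\lk(\gamma,\Gamma)$ equals the signed number of transverse intersections of $\Gamma$ with a disk bounded by $\gamma$. It also equals the signed number of crossings of $\gamma$ over $\Gamma$ in a generic projection.
\end{fact}

\begin{fact}[\cite{Arm67}]\label{fact:extend}
Every PL triangulation of the boundary of a compact PL manifold extends to a PL triangulation of the manifold.
\end{fact}

\subsection{Matrices and Vectors}

We write $\Pi_M$ for the orthogonal projection onto $\im M$, $\sigma_{\min}(M)$ for the least \emph{nonzero} singular value, and $\kappa(M)=\norm{M}_2/\sigma_{\min}(M)$. A \emph{difference matrix} has entries in $\{0,\pm1\}$, with at most one $+1$ and at most one $-1$ in each row. The matrix $\partial_1^\top$ is an example. So is $\partial_3$ in a mesh, once the tetrahedra are oriented coherently.

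\begin{fact}\label{fact:la}
\leavevmode
\begin{enumerate}
\item[(a)] If $M$ is a difference matrix and $Mu=g$ is solvable, then some solution has $\norm{u}_\infty\le\norm{g}_1$. Hence $\sigma_{\min}(M)\ge1/N$ if $M$ has at most $N$ rows and at most $N$ columns.
\item[(b)] On a tree with $t$ edges, every 0-chain $g$ with coefficient sum zero is the boundary of a unique 1-chain $w$, and $\norm{w}_1\le t\norm{g}_1$.
\item[(c)] Let $M$ be an integer matrix with $O(k)$ rows and columns in which all rows, or all columns, have norm $O(1)$. If $Mu=g$ is solvable, then some solution has $\norm{u}_1\le2^{O(k)}\norm{g}_1$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), view the rows as edges on the variables and one extra vertex of value $0$. Propagate values along a spanning forest, starting from the extra vertex in its component and from an arbitrary vertex of value $0$ in every other component. For (b), the coefficient of an edge is, up to sign, the sum of $g$ on one side of it. For (c), apply Cramer's rule to a largest nonsingular submatrix. Its determinant is a nonzero integer, and all minors are at most $2^{O(k)}$ in absolute value by Hadamard's inequality.
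\end{proof}

The \emph{filling constant} $\Phi(K)$ is the least number such that every $z\in\im\partial_2$ equals $\partial_2f$ for a 2-chain $f$ of $K$ with $\norm{f}_1\le\Phi(K)\norm{z}_1$. Comparing $\ell_1$ and $\ell_2$ norms gives
\begin{equation}\label{eq:fill}
\sigma_{\min}(\partial_2)\ge\frac{1}{\Phi(K)\sqrt{\size(K)}}.
\end{equation}

\subsection{Systems of Linear Equations}

We use the problem and the notion of reduction from \cite{KZ17,DKPZ22}.

\begin{definition}
For $\eps\in(0,1]$, the problem $\lea(A,b,\eps)$ asks for a vector $x$ with $\norm{Ax-\Pi_Ab}_2\le\eps\norm{\Pi_Ab}_2$.
\end{definition}

\subsubsection{Matrix Classes}

\begin{enumerate}
\item $\mathcal G$ consists of the integer matrices with no zero row and no zero column.
\item $\mathcal B_2^{\pl}$, $\mathcal H_1^{\pl}$ and $\mathcal H_2^{\pl}$ consist, respectively, of the unweighted matrices $\partial_2$, $\Lap_1$ and $\Lap_2$ of $K$, over all meshes $K\subseteq X$.
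\item $\mathcal B_2^{\str}$, $\mathcal H_1^{\str}$ and $\mathcal H_2^{\str}$ consist, respectively, of the matrices $D_2$, $\Lap_1$ and $\Lap_2$ of $K$, over all straight meshes and all weights $W$ that take at most two values.
\item $\mathcal C$ consists of the matrices $\partial_2S\partial_2^\top+W^{-1}$ of straight bounded-degree triangulations of a box. Here $S$ and $W$ are positive diagonal matrices, each with at most two different diagonal entries.
\end{enumerate}

\subsubsection{Reductions}

An input $\lea(A,b,\eps)$ with $A\in\mathcal G$ comes with an upper bound $\bar\kappa\ge\kappa(A)$. For the polynomially conditioned inputs considered in \cite{DKPZ22}, this bound is the polynomial in question. Throughout,
\[
s=\nnz(A),\qquad U=\max\{2,\norm{A}_{\max}\},\qquad \Psi=sU\bar\kappa/\eps .
\]
The notation $\Ot$ hides powers of $\log\Psi$, and all constants in $O(\cdot)$ are absolute. Time is measured in the Real RAM model, as in \cite{DKPZ22}.

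\begin{definition}\label{def:red}
An input \emph{reduces} to $\lea(M,g,\eps')$ if the following hold.
\begin{enumerate}
\item The new instance is computed in time $\Ot(s)$, and any solution of it is converted in time $\Ot(s)$ to a solution of the input.
\item $\nnz(M)=\Ot(s)$, the numbers $\kappa(M)$, $\norm{M}_{\max}$ and $1/\eps'$ are at most $\Psi^{O(1)}$, and $\norm{g}_\infty\le\Psi^{O(1)}\norm{b}_\infty$.
\end{enumerate}
We call \lea\ over a class \emph{sparse-linear-equation complete} (\slec) if one algorithm reduces every input to an instance whose matrix lies in the class.
\end{definition}

Our starting point is the following normal form, proved in Appendix~\ref{app:normal}.

\begin{lemma}\label{lem:normal}
From an input one can compute, in time $O(s\log U)$, a matrix $B\in\Z^{q\times q}$ with $q=O(s\log U)$, a vector $c$ with $\norm{c}_\infty\le sU\norm{b}_\infty$, and a number $\delta\in(0,1)$ with $1/\delta\le\Psi^{O(1)}$, such that:
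\begin{enumerate}
\item every column of $B$ has $\ell_1$ norm at most $4$;
\item there is a vector $y^*$ with $By^*=c$ for which every $y$ satisfying
\begin{equation}\label{eq:goal}
\norm{By-c}_1\le\delta\norm{y^*}_1
\end{equation}
contains a solution of $\lea(A,b,\eps)$ in a known set of coordinates.
\end{enumerate}
\end{lemma}

We fix $B,c,q,\delta,y^*$ for the rest of the paper. Note that $\norm{c}_1\le4\norm{y^*}_1$.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
\lea\ is \slec\ over each of $\mathcal B_2^{\pl}$, $\mathcal H_1^{\pl}$, $\mathcal H_2^{\pl}$, $\mathcal B_2^{\str}$, $\mathcal H_1^{\str}$, $\mathcal H_2^{\str}$ and $\mathcal C$.
\end{theorem}

The class $\mathcal B_2^{\pl}$ is contained in the class $\mathcal B_2$ of all boundary operators of 2-complexes, so this implies \cite[Theorem 3.1]{DKPZ22}. Theorem~\ref{thm:main} follows from the next three statements. In each of them the reduction is deterministic and outputs the complexes.

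\begin{theorem}\label{thm:straight}
Every input reduces to an instance of \lea\ in any chosen one of the matrices $D_2,\Lap_1,\Lap_2$ of a weighted straight mesh $K\subseteq X$ with $\size(X)=O(q\log q)$. The vertices have integer coordinates of magnitude $O(q)$. The weights are $1$ and $\omega^2$ for an integer $\omega\le\Psi^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:unweighted}
Every input reduces to an instance of \lea\ in any chosen one of the unweighted matrices $\partial_2,\Lap_1,\Lap_2$ of a mesh whose box has $O(s\log U\log\Psi)$ simplices.
\end{theorem}

\begin{theorem}\label{thm:curl}
Every input reduces to an instance of \lea\ in a matrix from $\mathcal C$, on the triangulation $X$ of Theorem~\ref{thm:straight}.
\end{theorem}

\subsection{Overview of the Proof}

\paragraph{Encoding the Matrix.}
We represent equation $i$ by a closed curve $\Gamma_i$ and variable $j$ by a ring $\gamma_j$, with $\lk(\gamma_j,\Gamma_i)=B_{ij}$. Let $K$ be the exterior of the curves $\Gamma_i$. The cycle $\sum_jy_j\gamma_j$ then has homology class $By$. Solving $By=c$ amounts to finding a cycle of class $c$ that is supported on the rings.

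\paragraph{Keeping the Mesh Small.}
A diagram of this link may have quadratically many crossings, so we do not triangulate from a diagram. We stack $O(\log q)$ layers of $O(q)$ bricks whose aspect ratios change geometrically from layer to layer. Each brick touches $O(1)$ others, yet any pairing of endpoints can be routed through the stack.

\paragraph{Making the Rings Cheap.}
Least squares in $D_2$ finds the cycle of least weighted norm in a homology class. If edges off the rings are expensive, this cycle lies almost entirely on the rings. To get the same effect without weights, we retriangulate the tube of each ring with $O(k)$ simplices so that a cycle with $O(1)$ edges winds around it $2^k$ times. A very small flow on that cycle then does the work of a large flow on the ring.

\paragraph{Discussion.}
\begin{itemize}
\item \emph{Where does the hardness come from?} For a subcomplex of a complex in $\R^3$ with a known collapsing sequence, a feasible equation $\partial_2f=d$ can be solved in nearly-linear time \cite{BMNW22}. Unlike \cite{DKPZ22}, we therefore map feasible systems to infeasible ones in $D_2$ and $\Lap_1$, and we read the answer from the residual. Our instances in $\Lap_2$ and in $\mathcal C$ are feasible.

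\item \emph{What does the embedding cost?} Compared with \cite{DKPZ22}, the size grows by one logarithmic factor. Our reductions are approximate even when the new system is solved exactly, and they use the bound $\bar\kappa$.

\item \emph{Can the mesh be both straight and unweighted?} We do not settle this. By Lemmas~\ref{lem:convex} and~\ref{lem:sub}, such a mesh always has $\kappa(\partial_2)=O(\size(X)^{5/2})$. A reduction with $\size(X)=\Ot(s)$ would have to turn systems of condition number $s^{100}$ into systems of condition number $\Ot(s^{5/2})$.
\end{itemize}

\section{Realizing a Sparse Matrix as a Link in a Small Mesh}\label{sec:link}

This section proves the following lemma.

\begin{lemma}\label{lem:link}
In time $O(q\log q)$ one can construct a straight mesh $K\subseteq X$, with $N:=\size(X)=O(q\log q)$ and integer coordinates of magnitude $O(q)$, and disjoint oriented simple edge cycles $\Gamma_i,\gamma_i,\mu_i$ of $X$ for $i\in[q]$, with these properties.
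\begin{enumerate}
\item[(a)] $K$ is the exterior of $\Gamma_1,\dots,\Gamma_q$. The cycles $\gamma_j$ and $\mu_j$ have $112$ edges each, and their tubes are disjoint and contained in $K$.
\item[(b)] $\Lambda(\gamma_j)$ is the $j$th column of $B$, and $\Lambda(\mu_j)$ is the $j$th unit vector.
\item[(c)] Let $V_j$ be the tube of $\gamma_j$. Each pair $(V_j,\gamma_j)$ comes with a simplicial isomorphism to one fixed pair $(V,\gamma)$ that does not depend on the input.
\item[(d)] Every 1-cycle $z$ of $K$ satisfies $\norm{\Lambda(z)}_1\le N\norm{z}_1$.
\end{enumerate}
\end{lemma}

\subsection{A Box That Routes Every Permutation}

Let $L=2^r$ be the least power of two with $L\ge20q$. For $h=-5,\dots,2r$, \emph{layer} $h$ is the set $[0,L]\times[0,3L]\times[h,h+1]$. We cut each layer into \emph{bricks} of height one by a rectangular grid on $[0,L]\times[0,3L]$.
\begin{itemize}
\item For $h<0$, the grid rectangles are $[a,a+1]\times[a'L,(a'+1)L]$ with $0\le a<L$ and $a'\in\{0,1,2\}$. We denote the corresponding brick by $\langle a,a',h\rangle$.
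\item For $h\ge0$, put $\ell=\min\{h,2r-h\}$. The grid rectangles are
\[
[a2^\ell,(a+1)2^\ell]\times[3a'2^{r-\ell},3(a'+1)2^{r-\ell}],\qquad 0\le a<2^{r-\ell},\quad 0\le a'<2^\ell .
\]
\end{itemize}
Two bricks are \emph{adjacent} if their intersection is two-dimensional. Layers $0$ and $2r$ each consist of $L$ parallel strips, indexed by $a$. We call those of layer $0$ \emph{inputs} and those of layer $2r$ \emph{outputs}.

\begin{lemma}\label{lem:route}
For every permutation $\pi$ of $\{0,\dots,L-1\}$ one can find, in time $O(L\log L)$, disjoint paths of adjacent bricks that join each input $a$ to output $\pi(a)$. Each path has one brick in each of the layers $0,\dots,2r$.
\end{lemma}

\begin{proof}
Label a brick $(a,a')$ with parameter $\ell$ by an $r$-bit string. The string lists the $r-\ell$ bits of $a$, most significant first, and then the $\ell$ bits of $a'$, least significant first. A rectangle $(a,a')$ with parameter $\ell$ overlaps a rectangle $(\hat a,\hat a')$ with parameter $\ell+1$ exactly when $\hat a=\lfloor a/2\rfloor$ and $a'=\lfloor\hat a'/2\rfloor$. This says that the labels agree outside position $r-\ell$. So the $2r$ steps from layer $0$ to layer $2r$ may freely set the bits $r,r-1,\dots,1,1,\dots,r$, in this order.

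This graph is the Bene\v{s} network, and we recall the routing argument \cite{Ben65}. The case $r=0$ is trivial. For $r\ge1$, join two inputs if they differ only in bit $r$, and also if their images under $\pi$ do. The result is a union of two perfect matchings, so it has a proper coloring by $\{0,1\}$. Let each path set bit $r$ to its color in the first step, and to its final value in the last step. The paths then occupy distinct bricks in layer $1$, and also in layer $2r-1$. Between these layers, each color class must route a permutation in its own copy of the network for $r-1$. We recurse, spending time $O(L)$ on each of the $r$ levels.
\end{proof}

\subsection{Construction Algorithm}

Let $\widehat B=[\,B\ \ I\,]\in\Z^{q\times2q}$. It has no zero row, and its columns have $\ell_1$ norm at most $4$.

\medskip
\noindent\textbf{Algorithm \textsc{BuildLink}}
\begin{enumerate}
\item \emph{Rings.} For each column $j\in[2q]$, put $p_j=10(j-1)$. Ring $j$ is the cycle formed by the $14$ bricks on the rim of the block $\{\langle a,a',-1\rangle: p_j\le a\le p_j+5,\ 0\le a'\le2\}$.

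\item \emph{Hooks.} Column $j$ has four paths called hooks, numbered $t=1,\dots,4$. Hook $t$ starts at input $p_j+5-t$ and descends through the bricks $\langle p_j+5-t,1,h\rangle$ to layer $-1-t$. It runs within that layer to $\langle p_j+5+t,1,-1-t\rangle$, keeping $a'=1$, and then ascends to input $p_j+5+t$. See Figure~\ref{fig:hooks}.

\item \emph{Signs.} Give $|\widehat B_{ij}|$ of the hooks of column $j$ to row $i$, using each hook at most once. Reverse these hooks if $\widehat B_{ij}<0$. Discard all unused hooks.

\item \emph{Closing the curves.} Order the hooks of each row cyclically. Pair the input at which a hook ends with the input at which the next one starts. Number all these pairs $0,1,2,\dots$, and choose a permutation $\pi$ that sends pair $a$ to the adjacent outputs $2a$ and $2a+1$. Apply Lemma~\ref{lem:route}, and join the two paths of each pair at their outputs. Together with its hooks, this gives each row $i$ one oriented cycle of bricks.

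\item \emph{Polygons.} Replace each cycle of bricks by the polygon that passes alternately through the centers of its bricks and the centers of the rectangles shared by consecutive bricks. Row $i$ gives $\Gamma_i$. For $j\in[q]$, ring $j$ gives $\gamma_j$ and ring $q+j$ gives $\mu_j$. Each ring polygon bounds a horizontal rectangle. Orient it so that a downward crossing of this rectangle counts $+1$.
\end{enumerate}

\begin{figure}[ht]
\[
\begin{array}{r|cccccccccc}
a-p_j&0&1&2&3&4&5&6&7&8&9\\\hline
h=0 &\cdot&4&3&2&1&\cdot&1&2&3&4\\
h=-1&\bullet&4&3&2&1&\bullet&1&2&3&4\\
h=-2&\cdot&4&3&2&1&1&1&2&3&4\\
h=-3&\cdot&4&3&2&2&2&2&2&3&4\\
h=-4&\cdot&4&3&3&3&3&3&3&3&4\\
h=-5&\cdot&4&4&4&4&4&4&4&4&4
\end{array}
\]
\caption{The vertical section $a'=1$ through the gadget for column $j$. Numbers mark the bricks of the four hooks. The ring passes through the two bullets and encloses the four left legs.}
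\label{fig:hooks}
\end{figure}

\paragraph{Triangulating the Box.}
On each horizontal plane of integer height, take the common refinement of the grids of the one or two layers that touch it. Its vertices, edges and rectangles are the \emph{horizontal cells}. The \emph{vertical cells} are the sets $\sigma\times[h,h+1]$, where $\sigma$ is a vertex, edge or rectangle of the grid of layer $h$.

All cells are convex, their relative interiors partition the box, and the boundary of each cell is a union of cells. In order of increasing dimension, triangulate each cell as the cone from its center over its boundary. This gives a straight triangulation $Y$ of the box, whose simplices correspond to chains of cells under inclusion. Two adjacent bricks meet in a single cell, so our polygons are edge cycles of $Y$. They lie in the interior of the box. Let $X$ be the second barycentric subdivision of $Y$, and let $K$ be the exterior of $\Gamma_1,\dots,\Gamma_q$.

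\subsection{Runtime, Size and Linking Numbers}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
In each horizontal direction, the grid spacings of consecutive layers differ by a factor of $1$, $2$ or $3$. Hence each cell contains, and is contained in, $O(1)$ cells. There are $O(L\log L)$ bricks. So $Y$ and $X$ have bounded degree and size $O(q\log q)$, and they can be listed in that time. The vertices of $Y$ have half-integer coordinates, and each barycentric subdivision multiplies the common denominator by $12$. Scaling by $288$ makes all coordinates integers.

The rings and hooks are pairwise disjoint, and they meet the layers $h\ge0$ only in the inputs at the ends of the hooks. By Lemma~\ref{lem:route}, all our cycles of bricks are simple and pairwise disjoint. The same is then true of the polygons. A ring polygon has $28$ edges in $Y$, and so $112$ in $X$. Fact~\ref{fact:nbhd} now gives (a).

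The horizontal rectangle bounded by ring $j$ meets the curves $\Gamma_i$ only in the left legs of the hooks of column $j$. Each such leg crosses it once, vertically. By Step 3, the signed number of crossings of $\Gamma_i$ is $\widehat B_{ij}$. This gives (b).

Both planes bounding layer $-1$ carry the grid of that layer, so the cells in this layer form an ordinary cubical grid. Every simplex of $Y$ that meets $\gamma_j$ lies in one of the $14$ bricks of ring $j$. An affine map carries these bricks to a fixed ring of unit cubes and respects all our subdivisions. This gives (c).

In a generic projection, two disjoint straight edges cross at most once. The curves $\Gamma_i$ have at most $N$ edges in total. So in the crossing formula of Fact~\ref{fact:link}, an edge $e$ contributes at most $N|z(e)|$ to $\norm{\Lambda(z)}_1$. This gives (d).
\end{proof}

All our right-hand sides are derived from the cycle
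\begin{equation}\label{eq:d}
d=\sum_{i=1}^q c_i\mu_i,\qquad\text{which satisfies}\qquad \Lambda(d)=c,\qquad \norm{d}_1=112\norm{c}_1\le448\norm{y^*}_1 .
\end{equation}

\section{Reducing General Linear Equations to Straight Weighted Meshes}\label{sec:weighted}

In this section we prove Theorem~\ref{thm:straight}. We phrase the error analysis so that it also applies in Section~\ref{sec:unweighted}.

\begin{definition}\label{def:enc}
Let $K'$ be the subcomplex of a mesh, with $|K'|=|K|$, that contains the edge cycles $\mu_i$. Let $W\succeq I$ be edge weights on $K'$, and let $R$ be a linear map from its 1-chains to $\R^q$. We call $(K',W,R)$ an \emph{encoding} if there are $\alpha,\beta$ with $\alpha\beta\le\delta/2$ such that:
\begin{enumerate}
\item[(E1)] some 1-cycle $z^*$ has $\Lambda(z^*)=c$ and $\norm{W^{1/2}z^*}_2\le\alpha\norm{y^*}_1$;
\item[(E2)] every 1-cycle $z$ has $\norm{BRz-\Lambda(z)}_1\le\beta\norm{W^{1/2}z}_2$.
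\end{enumerate}
\end{definition}

\subsection{Choosing the Weights}

Let $\omega=\lceil C_0N^{3/2}/\delta\rceil$, where $C_0\ge5000$ is an absolute constant. Give weight $1$ to the edges of $\gamma_1,\dots,\gamma_q$, and weight $\omega^2$ to every other edge. On each $\gamma_j$ choose one edge $e_j$, oriented along $\gamma_j$, and put $(Rz)_j=z(e_j)$.

\begin{lemma}\label{lem:wenc}
$(K,W,R)$ is an encoding, with $\alpha=11$ and $\beta=223N^{3/2}/\omega$.
\end{lemma}

\begin{proof}
The cycle $z^*=\sum_jy^*_j\gamma_j$ has class $By^*=c$ and weighted norm $\sqrt{112}\,\norm{y^*}_2$. This proves (E1).

For (E2), let $z$ be a cycle and put $y=Rz$. Let $z'$ be the restriction of $z$ to the edges of weight $\omega^2$. The cycle $z_0=z-\sum_jy_j\gamma_j$ equals $z'+w$, where $w$ is supported on the disjoint paths $\gamma_j\setminus e_j$ and $\partial_1w=-\partial_1z'$. Fact~\ref{fact:la}(b), applied to each path, gives $\norm{w}_1\le111\norm{\partial_1z'}_1\le222\norm{z'}_1$. Since $\Lambda(z)-By=\Lambda(z_0)$, Lemma~\ref{lem:link}(d) yields
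\[
\norm{By-\Lambda(z)}_1\le223N\norm{z'}_1\le223N^{3/2}\norm{z'}_2\le\frac{223N^{3/2}}{\omega}\norm{W^{1/2}z}_2 .
\]
Finally, $\alpha\beta\le2453\,\delta/C_0\le\delta/2$.
\end{proof}

\subsection{Relation Between Approximate Solutions}

\begin{lemma}\label{lem:transfer}
Let $(K',W,R)$ be an encoding. Suppose that $\size(K')$, $\norm{W}_2$, $\norm{R}_2$, $\Phi(K')$ and $2/\delta$ are all at most $Q$. Then $D_2,\Lap_1,\Lap_2$ have $O(\size(K'))$ nonzeros and condition number $O(Q^4)$.

Moreover, put $\hat d=W^{1/2}d$ and $\eps'=1/(C_1Q^5)$ for a large absolute constant $C_1$. From a solution of any one of
\[
\lea(D_2,\hat d,\eps'),\qquad \lea(\Lap_1,\hat d,\eps'),\qquad \lea(\Lap_2,D_2^\top\hat d,\eps')
\]
one obtains a vector $y$ satisfying \eqref{eq:goal}, using $O(\size(K'))$ operations and one application of $R$.
\end{lemma}

\begin{proof}
\emph{Sparsity and conditioning.} The degree is bounded, so all these matrices have $O(1)$ nonzeros in each row and column, and $\norm{D_i}_2=O(Q^{1/2})$. Fact~\ref{fact:la}(a) gives $\sigma_{\min}(\partial_1),\sigma_{\min}(\partial_3)\ge1/Q$, and \eqref{eq:fill} gives $\sigma_{\min}(\partial_2)\ge Q^{-3/2}$. Multiplying on the left by an invertible matrix preserves the kernel. Applying this to $D_1^\top=W^{-1/2}\partial_1^\top$ and $D_2=W^{1/2}\partial_2$, we get $\sigma_{\min}(D_i)\ge Q^{-3/2}$ for $i=1,2,3$. Thus $\kappa(D_2)=O(Q^2)$ and $\kappa(\Lap_i)=O(Q^4)$.

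\emph{The exact residual.} Put $z^\circ=W^{-1/2}(\hat d-\Pi_{D_2}\hat d)$. This vector minimizes $\norm{W^{1/2}z}_2$ over $z\in d+\im\partial_2$. By Fact~\ref{fact:link}, that affine space is the set of cycles with $\Lambda(z)=c$, so it contains $z^*$. Now (E2) and (E1) give
\begin{equation}\label{eq:exact}
\norm{BRz^\circ-c}_1\le\beta\norm{W^{1/2}z^\circ}_2\le\beta\norm{W^{1/2}z^*}_2\le\tfrac\delta2\norm{y^*}_1 .
\end{equation}

\emph{Approximating the projection.} Each of the three problems yields a vector $g$ with
\begin{equation}\label{eq:proj}
\norm{g-\Pi_{D_2}\hat d}_2\le\eps'\kappa(D_2)\norm{\hat d}_2 .
\end{equation}
If $f$ solves the first problem, take $g=D_2f$. If $\xi$ solves the second, take $g=\Lap_1\xi$. This works because $D_1\hat d=\partial_1d=0$, and hence $\Pi_{\Lap_1}\hat d=\Pi_{D_2}\hat d$. If $f$ solves the third, take $g=D_2f$. In this case the right-hand side lies in $\im\Lap_2$, and the residual
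\[
\Lap_2f-D_2^\top\hat d=D_2^\top(g-\Pi_{D_2}\hat d)+D_3D_3^\top f
\]
is a sum of two orthogonal vectors. So the first of them has norm at most $\eps'\norm{D_2}_2\norm{\hat d}_2$. Since $g-\Pi_{D_2}\hat d\in\im D_2$, dividing by $\sigma_{\min}(D_2)$ gives \eqref{eq:proj}.

\emph{Decoding.} Return $y=RW^{-1/2}(\hat d-g)$. By \eqref{eq:d}, $\norm{\hat d}_2\le448Q^{1/2}\norm{y^*}_1$. Using $q\le Q$ and the column bound on $B$, we get
\[
\norm{By-BRz^\circ}_1\le4\sqrt q\,\norm{R}_2\norm{g-\Pi_{D_2}\hat d}_2=O(Q^4\eps')\norm{y^*}_1 .
\]
For $C_1$ large this is at most $\norm{y^*}_1/Q\le\frac\delta2\norm{y^*}_1$. Adding \eqref{eq:exact} gives \eqref{eq:goal}.
\end{proof}

\subsection{Bounding the Condition Number}

It remains to bound $\Phi(K)$. We first fill cycles in the whole box and then move the filling into $K$.

\begin{lemma}\label{lem:convex}
If $X$ is a straight triangulation of a box with $N$ simplices, then $\Phi(X)\le5N$.
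\end{lemma}

\begin{proof}
Choose a point $o$ of the box that lies on no line spanned by an edge. For each point $x$ of the box, fix a vertex $\nu(x)$ of the smallest simplex that contains $x$.

Let $e=[u,v]$ be an edge. By convexity, the triangle $[o,u,v]$ lies in the box. Intersecting its faces with the simplices of $X$ subdivides it, face to face, into at most $N$ convex polygons with at most seven sides each. Triangulate these polygons without new vertices, and orient the resulting triangles like $[o,u,v]$. There are at most $5N$ of them. Each such triangle $[x_0,x_1,x_2]$ lies in a simplex of $X$. Hence $[\nu(x_0),\nu(x_1),\nu(x_2)]$ is either a triangle of $X$ or has a repeated vertex, in which case we count it as zero. Let $F_e$ be the sum of these images, so that $\norm{F_e}_1\le5N$.

Applying $\nu$ commutes with taking boundaries. The side $e$ is not subdivided, and $\nu$ fixes its endpoints. The subdivision of $[o,u]$ depends only on $u$, so its image is a 1-chain $P_u$ that depends only on $u$. Therefore $\partial_2F_e=P_u+e-P_v$. For a cycle $z$, the terms $P_u$ cancel in $\partial_2\sum_ez(e)F_e$, which leaves $z$.
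\end{proof}

The next lemma is a quantitative form of the ``squeezing'' of a 2-chain into a subcomplex used in \cite{BMNW22}.

\begin{lemma}\label{lem:sub}
Every mesh $K'\subseteq X'$ satisfies $\Phi(K')\le5\size(X')\,\Phi(X')$.
\end{lemma}

\begin{proof}
Let $z=\partial_2g$ with $g$ supported on $K'$. Choose $f$ in $X'$ with $\partial_2f=z$ and $\norm{f}_1\le\Phi(X')\norm{z}_1$. Since $H_2(X')=0$, we have $f-g\in\im\partial_3$. So the equations $(\partial_3u)(t)=f(t)$, taken over all triangles $t\notin K'$, have a solution. Their matrix is a difference matrix, so Fact~\ref{fact:la}(a) gives a solution with $\norm{u}_\infty\le\norm{f}_1$. The chain $f-\partial_3u$ is supported on $K'$ and has boundary $z$. Its $\ell_1$ norm is at most $(1+4\size(X'))\norm{f}_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straight}]
Apply Lemmas~\ref{lem:normal}, \ref{lem:link} and~\ref{lem:wenc}. We have $\norm{R}_2=1$ and $\norm{W}_2=\omega^2$, and the last two lemmas give $\Phi(K)\le25N^2$. So Lemma~\ref{lem:transfer} applies with a known $Q\le\Psi^{O(1)}$. It yields a vector $y$ satisfying \eqref{eq:goal}, and hence a solution of the input. The entries of the new matrix are $O(Q)$, and those of its right-hand side are $O(Q)\norm{c}_\infty$, as Definition~\ref{def:red} requires.
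\end{proof}

\section{Reducing General Linear Equations to Unweighted Meshes}\label{sec:unweighted}

We now prove Theorem~\ref{thm:unweighted}. We keep the spaces $|K|\subseteq|X|$, and with them the map $\Lambda$. Only the triangulation inside the tubes $V_1,\dots,V_q$ changes.

\subsection{Retriangulating the Tubes}

Let $(V,\gamma)$ be the fixed pair from Lemma~\ref{lem:link}(c), and let $T$ be the triangulated boundary torus of $V$.

\begin{lemma}\label{lem:amp}
For every $k\ge1$ one can construct, in time $O(k)$, a bounded-degree PL triangulation $V^{(k)}$ of $|V|$ that has size $O(k)$ and agrees with $T$ on the boundary. It contains a simple cycle $\zeta$ with $112$ edges such that $[\zeta]=2^k[\gamma]$ in $H_1(|V|)$.
\end{lemma}

\begin{proof}
Take a simple closed polygon in the interior of $|V|$ that winds twice around it. A small regular neighborhood of this polygon is a PL solid torus. So there is a PL embedding $\iota$ of $|V|$ into its own interior that acts on $H_1$ by $\pm2$. Composing with a reflection of the solid torus if necessary, we make the factor $+2$.

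Let $P$ be the closure of $|V|\setminus\iota(|V|)$. It is a compact PL 3-manifold whose boundary is triangulated by $T$ and $\iota(T)$. Extend this triangulation to $P$ by Fact~\ref{fact:extend}. Then perform a stellar subdivision at every simplex not contained in $\partial P$, in order of decreasing dimension. After this, a simplex whose vertices all lie on $\partial P$ is itself contained in $\partial P$.

Now use the decomposition
\[
|V|=P\cup\iota(P)\cup\dots\cup\iota^{k-1}(P)\cup\iota^k(|V|),
\]
and carry the triangulations of $P$ and $V$ to the pieces by powers of $\iota$. Consecutive pieces meet in a torus $\iota^i(T)$, on which their triangulations agree. Other pairs of pieces are disjoint. By the stellar subdivisions, distinct simplices have distinct vertex sets. So the union is a simplicial complex $V^{(k)}$. Each vertex lies in at most two pieces, so the degree is bounded. Put $\zeta=\iota^k(\gamma)$.

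The triangulation of $P$, with its two boundary copies of $T$, is a single finite object that does not depend on the input. The algorithm stores it, glues $k$ copies in a row, and attaches one copy of $V$.
\end{proof}

Replace each tube $V_j$, for $j\in[q]$, by a copy $V_j^{(k)}$ of $V^{(k)}$. We write $T_j$ and $\zeta_j$ for the copies of $T$ and $\zeta$. As in the proof above, the gluing gives a simplicial complex. We obtain a mesh $K_k\subseteq X_k$ with
\[
N_k:=\size(X_k)=O(N+qk).
\]
Let $E$ be the subcomplex formed by the tetrahedra outside $V_1,\dots,V_q$. It belongs to both $X$ and $X_k$, and it contains all the $T_j$ and $\mu_i$. A simplex of $V_j$ or $V_j^{(k)}$ is \emph{inner} if it is not in $T_j$.

\paragraph{Reading Off a Solution.}
Fix a spanning tree $F$ of the 1-skeleton of $T$. Let $\theta$ be a vector on the edges of $V^{(k)}$ with
\[
\partial_2^\top\theta=0,\qquad \theta|_F=0,\qquad \langle\theta,\zeta\rangle=2^k .
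\]
Such a vector exists: take a cocycle with value $1$ on the generator $[\gamma]$, and subtract a coboundary to make it vanish on $F$. By Fact~\ref{fact:la}(c), we may choose $\norm{\theta}_1\le2^{O(k)}$. Gaussian elimination finds this solution in time $k^{O(1)}$. Every cycle $z$ of $V^{(k)}$ satisfies $[z]=\langle\theta,z\rangle[\gamma]$.

For a 1-chain $z$ of $X_k$, let $z_j$ be its restriction to the inner edges of $V_j^{(k)}$, and put
\[
(R_kz)_j=\langle\theta,z_j\rangle .
\]
Then $\norm{R_k}_2\le2^{O(k)}$, and $R_k$ can be applied in time $O(qk)$.

\subsection{Relation Between Solutions}

\begin{lemma}\label{lem:split}
Every 1-cycle $z$ of $X_k$ can be written as $z=z_0+\sum_{j=1}^q\bar z_j$, where $z_0$ is a cycle of $E$, each $\bar z_j$ is a cycle of $V_j^{(k)}$ of class $(R_kz)_j[\gamma_j]$ in $H_1(|V_j|)$, and
\[
\norm{z_0}_1+\sum_j\norm{\bar z_j}_1=O(\norm{z}_1).
\]
If $z$ is supported on $K_k$, then $z_0$ is supported on $K$.
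\end{lemma}

\begin{proof}
Every edge at an inner vertex of $V_j^{(k)}$ is an inner edge of $V_j^{(k)}$. As $z$ is a cycle, $\partial_1z_j$ is therefore supported on $T_j$. Its coefficients sum to zero. By Fact~\ref{fact:la}(b), there is a chain $w_j$ on the copy of $F$ with $\partial_1w_j=\partial_1z_j$. Since $F$ is fixed, $\norm{w_j}_1=O(\norm{z_j}_1)$ with a constant independent of $k$.

Put $\bar z_j=z_j-w_j$ and $z_0=z-\sum_j\bar z_j$. These are cycles. The chain $z_0$ is the restriction of $z$ to $E$ plus $\sum_jw_j$, which gives the claims about its support and norm. Finally, $\theta$ vanishes on $F$, so $\langle\theta,\bar z_j\rangle=(R_kz)_j$.
\end{proof}

\begin{lemma}\label{lem:uenc}
Let $k=\lceil C_2\log_2(N/\delta)\rceil$ for a large absolute constant $C_2$. Then $(K_k,I,R_k)$ is an encoding.
\end{lemma}

\begin{proof}
The cycle $z^*=2^{-k}\sum_jy^*_j\zeta_j$ has class $By^*=c$. So (E1) holds with $\alpha=11\cdot2^{-k}$.

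For a cycle $z$ of $K_k$, Lemma~\ref{lem:split} gives $\Lambda(z)=BR_kz+\Lambda(z_0)$. The cycle $z_0$ lies in the straight complex $K$, so Lemma~\ref{lem:link}(d) applies to it:
\[
\norm{BR_kz-\Lambda(z)}_1\le N\norm{z_0}_1=O\bigl(N\sqrt{N_k}\bigr)\norm{z}_2 .
\]
As $N_k=O(Nk)$, (E2) holds with $\beta=O(N^{3/2}k^{1/2})$. Thus $\alpha\beta=O(N^{3/2}k^{1/2}2^{-k})$, which is at most $\delta/2$ for our choice of $k$.
\end{proof}

\subsection{Bounding the Condition Number}

Each tube may increase the filling constant by a factor $2^{O(k)}$. We show that the $q$ factors do not multiply.

\begin{lemma}\label{lem:ampfill}
$\Phi(X_k)\le2^{O(k)}N$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:la}(c), every cycle $w$ of $V^{(k)}$ that is null-homologous in $|V|$ bounds a 2-chain of $V^{(k)}$ of $\ell_1$ norm at most $2^{O(k)}\norm{w}_1$. We call such a chain a \emph{local filling}. Fix also a 1-cycle $\lambda$ of $T$ with $[\lambda]=[\gamma]$ in $H_1(|V|)$, and let $\lambda_j$ be its copy on $T_j$.

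Let $z$ be a cycle of $X_k$. Split it by Lemma~\ref{lem:split} and put $y=R_kz$, so that $\norm{y}_1\le2^{O(k)}\norm{z}_1$. Each cycle $\bar z_j-y_j\lambda_j$ is null-homologous in its tube, and so has a local filling $f_j$. Then
\[
z':=z-\sum_j\partial_2f_j=z_0+\sum_jy_j\lambda_j
\]
is a cycle of $E$. Both $\sum_j\norm{f_j}_1$ and $\norm{z'}_1$ are at most $2^{O(k)}\norm{z}_1$.

Now view $z'$ in the straight complex $X$. By Lemma~\ref{lem:convex}, $z'=\partial_2g$ with $\norm{g}_1\le5N\norm{z'}_1$. Write $g=g_0+\sum_jg_j$, where $g_0$ is supported on $E$ and $g_j$ on the inner triangles of $V_j$. An inner edge of $V_j$ lies only in inner triangles of $V_j$, and $z'$ vanishes on it. Hence $\partial_2g_j$ is supported on $T_j$, so it is also a cycle of $V_j^{(k)}$. It is null-homologous in $|V_j|$, because it bounds $g_j$. Let $g_j'$ be a local filling of it, so that $\norm{g'_j}_1\le2^{O(k)}\norm{g_j}_1$.

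The chain $g_0+\sum_j(g_j'+f_j)$ lies in $X_k$ and has boundary $z$. Its $\ell_1$ norm is at most $2^{O(k)}N\norm{z}_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
The value of $k$ in Lemma~\ref{lem:uenc} is $O(\log\Psi)$. Hence $2^{O(k)}\le\Psi^{O(1)}$ and
\[
N_k=O(q\log q+qk)=O(s\log U\log\Psi).
\]
Lemmas~\ref{lem:sub} and~\ref{lem:ampfill} give $\Phi(K_k)\le2^{O(k)}NN_k\le\Psi^{O(1)}$. So Lemma~\ref{lem:transfer} applies to $(K_k,I,R_k)$ with a known $Q\le\Psi^{O(1)}$. The mesh and $\theta$ are built, and $R_k$ is applied, in time $\Ot(s)$. We conclude as in the proof of Theorem~\ref{thm:straight}.
\end{proof}

\appendix

\section{Reducing General Linear Equations to Feasible Equations With Sparse Columns}\label{app:normal}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $A$ be $m\times n$. It is a nonzero integer matrix, so $\norm{A}_2\ge1$ and $\sigma_{\min}(A)\ge1/\bar\kappa$.

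\emph{Making the system feasible.} Write the normal equations as $Gv=g$, where
\[
G=\begin{pmatrix}I&-A\\A^\top&0\end{pmatrix},\qquad
v=\begin{pmatrix}u\\x\end{pmatrix},\qquad
g=\begin{pmatrix}0\\A^\top b\end{pmatrix}.
\]
The matrix $G$ has no zero column and at most $3s$ nonzeros, each of magnitude at most $U$. The vector $v^*=(\Pi_Ab,A^\dagger b)$ is a solution, and $\norm{v^*}_\infty\le\bar\kappa\norm{\Pi_Ab}_2$. For every $v$ we have $Ax-\Pi_Ab=\Pi_A(u-b)-\Pi_A(u-Ax)$. Therefore
\begin{equation}\label{eq:normal}
\norm{Ax-\Pi_Ab}_2\le\bar\kappa\norm{A^\top(u-b)}_2+\norm{u-Ax}_2\le\bar\kappa\norm{Gv-g}_1 .
\end{equation}

\emph{Splitting the columns.} Suppose column $j$ of $G$ has $n_j$ nonzeros, and let $t(i,j)\in[n_j]$ be the position of the nonzero entry $G_{ij}$ among them. Introduce variables $y_{j,e,t}$ for $0\le e\le\lfloor\log_2U\rfloor$ and $t\in[n_j]$. The intended value of $y_{j,e,t}$ is $2^ev_j$. Impose the \emph{chain equations}
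\[
y_{j,e,t+1}-y_{j,e,t}=0,\qquad y_{j,e+1,1}-2y_{j,e,n_j}=0
\]
whenever the indices are in range. For each row $i$ of $G$, impose the \emph{main equation}
\[
\sum_{j:\,G_{ij}\ne0}\ \sum_e\ \sgn(G_{ij})\,\mathrm{bit}_e(|G_{ij}|)\,y_{j,e,t(i,j)}=g_i ,
\]
where $\mathrm{bit}_e$ is the binary digit of weight $2^e$. Call the whole system $By=c$.

It has $q=O(s\log U)$ variables, $q-(m+n)$ chain equations and $m+n$ main equations, so $B$ is square. Also $\norm{c}_\infty=\norm{A^\top b}_\infty\le sU\norm{b}_\infty$. A variable occurs in at most two chain equations, with coefficients of total magnitude at most $3$. It occurs in at most one main equation, with coefficient $\pm1$. This proves the column bound. The vector $y^*_{j,e,t}=2^ev_j^*$ is a solution, and
\[
\norm{y^*}_1\le qU\bar\kappa\norm{\Pi_Ab}_2 .
\]

\emph{Propagating errors.} Given $y$, put $\eta=\norm{By-c}_1$ and $v_j=y_{j,0,1}$. Following the chain for column $j$ gives $|y_{j,e,t}-2^ev_j|\le2^e\eta$. Substituting this into the main equations gives
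\[
\norm{Gv-g}_1\le\eta+\eta\sum_{i,j}|G_{ij}|\le4sU\eta .
\]
Put $\delta=\eps/(4sqU^2\bar\kappa^2)$. If $\eta\le\delta\norm{y^*}_1$, then \eqref{eq:normal} shows that the part $x$ of $v$ satisfies $\norm{Ax-\Pi_Ab}_2\le\eps\norm{\Pi_Ab}_2$.
\end{proof}

\section{Reducing General Linear Equations to Curl-Curl Equations}\label{app:curl}

\begin{proof}[Proof of Theorem~\ref{thm:curl}]
We use $K\subseteq X$, $\omega$, $W$ and $R$ from Section~\ref{sec:weighted}, but now $\partial_2$ is the boundary operator of $X$. Give the edges outside $K$ weight $\omega^2$. Put $\rho=\omega^2N^4$, and let $S$ equal $\rho$ on the triangles of $K$ and $1/\rho$ on all other triangles. The new instance is $\lea(H,d,\eps')$, where
\[
H=\partial_2S\partial_2^\top+W^{-1},\qquad \eps'=\frac{\delta}{3584\,q\,\omega^2}.
\]
The matrix $H$ has $O(N)$ nonzeros, and its eigenvalues lie between $\omega^{-2}$ and $O(\rho)$. Given a solution $\tilde\xi$, we return $y=R\tilde\xi$. It remains to prove \eqref{eq:goal}. The constants in $O(\cdot)$ below do not depend on $C_0$.

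Put $\xi=H^{-1}d$ and $f=S\partial_2^\top\xi$, so that $d-\partial_2f=W^{-1}\xi$. The gradient of the convex function
\[
J(\varphi)=\norm{W^{1/2}(d-\partial_2\varphi)}_2^2+\norm{S^{-1/2}\varphi}_2^2
\]
vanishes at $f$, so $f$ minimizes $J$. The cycle $z^*=\sum_jy_j^*\gamma_j$ is homologous to $d$ in $K$, and $\Phi(K)\le25N^2$. So $d-z^*=\partial_2f^*$ for some $f^*$ supported on $K$ with $\norm{f^*}_1=O(N^2)\norm{y^*}_1$. Hence
\[
J(f)\le J(f^*)=O(\norm{y^*}_1^2).
\]

Write $f=f_K+f'$, where $f_K$ is the part on the triangles of $K$. Then $\rho\norm{f'}_2^2\le J(f)$. The chain
\[
z=d-\partial_2f_K=W^{-1}\xi+\partial_2f'
\]
is a cycle of $K$ with $\Lambda(z)=c$, and
\[
\norm{W^{1/2}z}_2\le J(f)^{1/2}+O(\omega)\norm{f'}_2=O(\norm{y^*}_1).
\]
By Lemma~\ref{lem:wenc}, $\norm{BRz-c}_1=O(\delta/C_0)\norm{y^*}_1$. This is at most $\frac\delta2\norm{y^*}_1$ once $C_0$ is large enough.

Each edge $e_j$ has weight $1$ and lies only in triangles of $K$, so $Rz=R\xi$. Finally, $\norm{\tilde\xi-\xi}_2\le\omega^2\eps'\norm{d}_2$. Together with \eqref{eq:d}, this gives
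\[
\norm{BR(\tilde\xi-\xi)}_1\le4\sqrt q\cdot\omega^2\eps'\cdot448\norm{y^*}_1\le\tfrac\delta2\norm{y^*}_1 .
\]
Adding the two bounds gives \eqref{eq:goal}.
\end{proof}

\end{document}
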